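# The Lattès maps with a one-tile subdivision rule: a complete classification

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *Lattès map* is a rational map $f$ of degree $N\ge2$ satisfying $f\circ\wp=\wp\circ A$. Here $\wp:\mathbb C\to\mathbb C/\Gamma\cong\widehat{\mathbb C}$ is the quotient by an orientation-preserving crystallographic group, and $A(z)=\alpha z+\beta$ with $A\Gamma A^{-1}\subset\Gamma$ and $|\alpha|^2=N$. The postcritical set $P$ is the set of cone points. The signature is $(2,2,2,2)$, $(2,4,4)$, $(2,3,6)$ or $(3,3,3)$. See [M] for these facts and the normal forms used below.

**Previous results.** Cannon, Floyd and Parry [CFP2] consider signature $(2,2,2,2)$. They prove that all but finitely many conjugacy classes are subdivision maps of finite subdivision rules with one tile type, without giving a bound on the exceptions. They prove that two quadratic classes are exceptions, assert the same for one cubic class, and suggest that these three are the only ones.

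Loridant and Zhang [LZ] determine the disk-like members of a family of self-affine tiles. These give one-tile rules for certain maps with $|\alpha+\bar\alpha|\le2$; see also [G]. General results on invariant curves, graphs and trees [BM, CFP1, CGZ1, CGZ2, H] require passing to a high iterate.

We determine the exceptions exactly, in all four signatures. Put $\zeta=e^{i\pi/3}$. In signature $(2,2,2,2)$ write $\Gamma=\{z\mapsto\pm z+2\lambda:\lambda\in\Lambda\}$, so that $\beta\in\Lambda$.

**Theorem.** *A Lattès map is the subdivision map of a finite subdivision rule with one tile type if and only if it is not Möbius conjugate to one of the following four maps:*

1. *the two quadratic maps with $A(z)=\alpha z$, $\alpha=(1\pm\sqrt{-7})/2$, $\Lambda=\mathbb Z[\alpha]$;*
2. *the cubic map with $A(z)=\sqrt{-3}\,z$, $\Lambda=\mathbb Z[\zeta]$;*
3. *the quartic map $f_0(z)=z(z-2)^3/(1-2z)^3$, of signature $(3,3,3)$.*

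This proves the conjecture of [CFP2] and shows that the other three signatures contribute exactly one further exception. That the maps in (1) are exceptions is quoted from [CFP2, §4]. The rest is proved here.

**Corollary.** *Every Lattès map, without iteration, is the subdivision map of a finite subdivision rule.*

This answers Question 1 of [CFP2] for all Lattès maps.

Hexagonal tilings, edge-path approximations of lines, and a directed graph on pairs of edges are all used in [CFP2]. Our separation condition is a form of the combinatorial expansion of [BM], and Lemma 4 uses the classical Franks–Shub semiconjugacy. The main new ingredient is the construction in §4, which works down to very small degree.

## 2. Trees and substitutions

An *invariant tree* is a finite topological tree $T\supset P$ with $f(T)\subset T$. It is *reduced* if all its leaves lie in $P$. Its vertices are then the points of $P$ and the branch points.

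**Lemma 1** (cf. [CFP2, §2]). *The map $f$ has a one-tile rule if and only if it has an invariant tree. The tree can be taken reduced, and then $f$ maps vertices to vertices.*

*Proof.* The 1-skeleton of a one-tile rule is an invariant tree. Conversely, in an invariant tree the image of an arc folds only at critical values, so the subtree spanned by $P$ is invariant. A branch point of this subtree is either critical or maps to a branch point. Its complement is a disk without critical values, and this disk is the required tile. ∎

**Lemma 2.** *Let $T$ be a reduced invariant tree. No edge maps homeomorphically onto itself. If $[p,w]$ is an edge, $p$ is a fixed leaf, and $f(w)\ne p$, then $(p,w)$ contains a preimage of $w$.*

*Proof.* An edge mapped homeomorphically onto itself would contain an $f^2$-orbit converging to a fixed point without landing on it. But all cycles are repelling.

If $(p,w)$ contains no preimage of $w$, then $f$ maps $[p,w)$ into itself and fixes $w$. It has no interior local maximum, since $(p,w)$ contains no critical value. So it is a homeomorphism of the edge, a contradiction. ∎

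Consider a $\Gamma$-invariant tiling of $\mathbb C$ on whose tiles $\Gamma$ acts simply transitively. All our tilings are homeomorphic to edge-to-edge tilings by convex polygons, with vertices of valence at least three. Cells are closed. Let $G$ be the 1-skeleton and $t_0$ a tile. Then $G/\Gamma$ is a tree containing $P$.

Call a map $\Phi$ *equivariant* if $\Phi g=(AgA^{-1})\Phi$ for all $g\in\Gamma$. A *substitution* is an equivariant homeomorphism of $\mathbb C$ with $\Phi(G)\subset G$. It maps cells to unions of cells.

**Lemma 3.** *A continuous equivariant map $\phi:G\to G$ that is injective on $\partial t_0$ extends to a substitution.*

*Proof.* Extend over $t_0$ by the Schoenflies theorem, and then equivariantly. All tiles are embedded with the same orientation, so the extension is a local homeomorphism away from the vertices. It is at bounded distance from $A$, hence proper of degree one. It is therefore a one-sheeted branched covering, that is, a homeomorphism. ∎

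A substitution *separates* if, for some $n$, no tile meets both $\Phi^n(C)$ and $\Phi^n(C')$ when $C,C'$ are disjoint cells. It suffices to check this for cells $C,C'$ of $\partial t_0$ and tiles inside $\Phi^n(t_0)$.

**Lemma 4.** *If $\Phi$ separates, then $h=\lim A^{-k}\Phi^k$ exists, and the fibers of $h|_G$ are connected and contain at most one vertex. The set $\wp(h(G))$ is an invariant tree.*

*Proof.* Since $\Phi-A$ is bounded, the limit is uniform and $h-\mathrm{id}$ is bounded. Also $h$ commutes with $\Gamma$, and $h\Phi=Ah$. Consequently $h(x)=h(y)$ if and only if $|\Phi^kx-\Phi^ky|$ is bounded.

Let $C,C'$ be unions of cells, and suppose a chain of successively meeting tiles $s_1,\dots,s_m$ joins $\Phi^n(C)$ to $\Phi^n(C')$. Choose tiles $t_i$ such that $\Phi^n(t_i)$ meets $s_i\cap s_{i+1}$. By separation, consecutive members of $C,t_1,\dots,t_{m-1},C'$ meet. By induction, if $C,C'$ are disjoint, no chain of $m$ tiles joins $\Phi^{mn}(C)$ to $\Phi^{mn}(C')$. Hence $h$ sends disjoint cells to disjoint sets.

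Now let $h(x)=h(y)$, with $x,y$ on edges $e,e'$. These edges meet. Let $I\subset e\cup e'$ be the arc from $x$ to $y$. Any edges of the arc $\Phi^k(e\cup e')$ containing $\Phi^kx$ and $\Phi^ky$ also meet, so their union contains $\Phi^k(I)$. Thus $h$ is constant on $I$.

It follows that $\wp(h(G))$ is a monotone image of the finite tree $G/\Gamma$, and so is a finite tree. It contains $P$ because $h$ fixes the rotation centers. It is invariant because $Ah=h\Phi$. ∎

For a hexagonal tiling, label the edges of $t_0$ cyclically $e_0,\dots,e_5$ and transport the labels by $\Gamma$. A *chord* is a pair of distinct nonadjacent labels. The *chord graph* has an arrow $\{i,j\}\to\{k,m\}$ when some tile in $\Phi(t_0)$ has its edge $k$ in $\Phi(e_i)$ and its edge $m$ in $\Phi(e_j)$.

**Lemma 5.** *A substitution of a hexagonal tiling separates if and only if its chord graph has no directed cycle.*

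*Proof.* A cycle gives, for every $n$, a tile meeting the $\Phi^n$-images of two disjoint edges.

Conversely, let $\pi s$ denote the tile with $s\subset\Phi(\pi s)$. Two disjoint cells of $t_0$ lie in disjoint neighbors $t',t''$ of $t_0$. If $s\subset\Phi^n(t_0)$ meets their images, then $s$ has neighbors $s',s''$ with $\pi^ns'=t'$ and $\pi^ns''=t''$. For each $k\le n$, the tiles $\pi^ks'$ and $\pi^ks''$ are disjoint and both meet $\pi^ks$, so they define a chord. These chords form a directed path of length $n$, which contains a cycle if $n\ge9$. ∎

## 3. Signature $(2,2,2,2)$: frames

Choose a basis and identify $\Lambda$ with $\mathbb Z^2$. The graph
$$K_0=\{y\in\mathbb Z\}\cup\{x\in2\mathbb Z\}$$
projects to an arc containing $P$. If $\alpha\in\mathbb Z$, choose the basis so that $\beta_1$ is even. Then $A(K_0)\subset K_0$, as in [CFP2].

Assume now that $\alpha\notin\mathbb R$. Write its matrix as
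$$M=[a,b,c,d]=\begin{pmatrix}a&-b\\c&d\end{pmatrix},\qquad u=(a,c),\quad v=(-b,d),\quad N=ad+bc.$$
The theorem is invariant under complex conjugation. Using this, the sign of $\alpha$, and a reduced basis, we may assume as in [CFP2, §1] that
$$1\le c\le b,\qquad -c<d-a\le c,\qquad a+d\ge0,\qquad d\ge a\ \text{ if } b=c. \tag{1}$$
In particular $a\ge-c/2$ and $d>-c/2$. The definitions below need only $c\geq1$.

Only $\beta$ modulo $2\Lambda$ matters. Conjugating by a translation $w\in\Lambda$ changes $\beta$ by $(M-I)w$. Hence the sign $\sigma=(-1)^{\beta_1+\beta_2}$ **can be chosen freely if $a+c$ or $b+d$ is even**.

### The wall

*Row $j$* is the strip $j\le y\le j+1$, and *height* means $y$-coordinate. Let $G$ consist of the lines $y\in\mathbb Z$ and, in row $j$, the vertical segments at $x\equiv j+\frac12\pmod2$. This brick wall is a hexagonal tiling on which $\Gamma$ acts simply transitively.

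Take $t_0=[\frac12,\frac52]\times[0,1]$. Number the *positions* of the edges of a brick
$$0=\text{left},\ \ 1=\text{bottom left},\ \ 2=\text{bottom right},\ \ 3=\text{right},\ \ 4=\text{top right},\ \ 5=\text{top left}.$$
The label of an edge equals its position in even rows, and its position plus 3 (mod 6) in odd rows. So the following *types* of chords can be read from positions alone:
$$S_0:\{1,5\},\{2,4\};\qquad S_1:\{0,2\},\{3,5\};\qquad S_2:\{1,3\},\{0,4\};\qquad D_i:\{i,i+3\}.$$
Call $D_0,D_1,S_2$ *terminal*. We usually prove acyclicity by showing that all arrows strictly descend in the order
$$S_0>D_2>S_1>\text{terminal types}. \tag{2}$$

### Frames

We draw images in the translated wall $G-\beta$. Its vertical edges in row $j$ lie at the *admissible* values $x\equiv j+\sigma/2\pmod 2$.

Choose admissible values $r_0,\dots,r_{c-1}$ and $l_d,\dots,l_{d+c-1}$, the subscript denoting the row. Extend them to all rows by
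$$r_j+r_{-1-j}=0,\qquad r_j+r_{2c-1-j}=2a,$$
$$l_{d+j}+l_{d-1-j}=-2b,\qquad l_{d+j}+l_{d+2c-1-j}=2a-2b.$$
The *rail* $R$ is the upward path that crosses row $j$ at $x=r_j$ and runs horizontally between crossings. Define $L$ likewise from the $l_j$. For each $k\in\mathbb Z$, the rail $R$ contains $ku$ and is symmetric about it. The same holds for $L$ and $v+ku$.

A *frame* consists of disjoint rails and an arc $J$ in the wall such that:

- $J$ joins a vertex $p$ of the subarc $R[0,u]$ to a vertex $q$ of $L[v,u+v]$;
- $J$ is otherwise disjoint from the rails, and is disjoint from $J+2u$.

The six arcs
$$E_0=J,\qquad E_1=R[p,2u-p],\qquad E_2=R[2u-p,p+2u],$$
$$E_3=J+2u,\qquad E_4=L[2u+2v-q,q+2u],\qquad E_5=L[q,2u+2v-q]$$
then form a Jordan curve. The arcs $E_1,E_2,E_4,E_5$ are symmetric about $u,2u,2u+v,u+v$ respectively. We can therefore map $e_i$ to $\beta+E_i$ compatibly with the side pairings of $t_0$. By Lemmas 3–5, **a frame with acyclic chord graph yields an invariant tree**.

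Put $\kappa(x,y)=x+y$. Let $p_k$ be the leftmost point of $R$ at height $k$, and $q_k$ the rightmost point of $L$ at height $k$. The point $p_k$ lies in $R[0,u]$ if $0<k<c$, and also if $k=c$ and $r_{c-1}<a$.

**Lemma 6.** *Consider a frame in which $r_j+j$ is nondecreasing, $p=p_k$ with $1\le k\le c$, and $J$ lies at heights at least $k$. Suppose each edge of $J$ satisfies one of the following:*

*(i) it lies at heights at most $2c-k-2$;*

*(ii) it lies in $\{\kappa\le r_c+c-1\}$;*

*(iii) it lies in $\{x\le a-\frac32\}$, and $E_2\subset\{x\ge a+\frac12\}$.*

*Then no arrow leaves $\{1,3\}$, and every arrow from $\{0,2\}$ has terminal target.*

*Proof.* The heights of $E_1$ and $E_3$ differ by at least $2k\ge2$. This proves the first claim.

The arc $E_2$ has heights at least $2c-k$ and lies in $\{\kappa\ge r_c+c\}$. In case (i) the edge shares no brick with $E_2$. In case (iii) only $D_0$ can result. For (ii), note that if $\kappa=m$ at the lower left corner of a brick, then its edges $0,1$ span the values $[m,m+1]$, its edges $2,5$ span $[m+1,m+2]$, and its edges $3,4$ span $[m+2,m+3]$. So one position is in $\{0,1\}$ and the other in $\{3,4\}$. All four such pairs are terminal. ∎

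The half-turn $z\mapsto u+v-z$ exchanges the roles of the rails and preserves types, possibly changing $\sigma$. It gives a symmetric version of Lemma 6 at $q$, for the chords $\{0,4\}$ and $\{3,5\}$.

## 4. The general construction

Consider the inequality
$$N\ge2c+2\max(a,0). \tag{3}$$
Under (1), it fails exactly for
$$[1,1,1,1],\ [1,2,1,1],\ [1,1,1,2],\ [2,1,1,2],\ [1,2,2,1],\ [-1,2,2,1]. \tag{4}$$

To see this, first let $a\le0$. Then $|a|+d\le c$, so $N\ge bc-c^2/4\geq 2c$ for $c\ge3$. For $c\le2$ only the last matrix fails.

For $a>0$, inequality (3) reads $a(d-2)+c(b-2)\ge0$. When $c=1$ it fails for the first four matrices. When $c\ge2$, failure requires $d\le1$. If $b=c$, this forces $a=d=1$ and then $c=2$. If $b>c$, then $a(2-d)\le\lfloor(c+1)^2/4\rfloor\le c(c-1)$, so (3) holds.

**Proposition 7.** *Assume (1), (3) and $(a,c)\ne(0,1)$. After conjugation by a translation, there is a frame with acyclic chord graph, except possibly for $[2,1,1,3]$, and for $[1,2,2,3]$ with $\sigma=+$.*

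*Proof.* By (1), either $|d|\le c-2$ or $d\ge c-1$. We distinguish four cases:

- **A:** $|d|\le c-2$.
- **B:** $d=c-1$.
- **C:** $d\ge c$, and D does not hold.
- **D:** $a>c$, $d\ge c+2$ and $a+b\ge4$.

In A and B we have $c\ge2$. In C we have $0\le a<3c$ and $a+c\ge2$.

**Step 1: the rails in cases A–C.** For $0\le j<c$, let $r_j$ be the admissible value nearest to $a(j+\frac12)/c$, breaking ties downward. Let $l_{d+j}$ be the admissible value nearest to $-b+a(j+\frac12)/c$, breaking ties upward. These rules are exchanged by the half-turn above. Consecutive differences are odd and at least $a/c-2>-3$, so $r_j+j$ and $l_j+j$ are nondecreasing.

We may assume that there are no ties for $R$. A tie means that $\mathbb Ru$ contains a brick center. With $g=\gcd(a,c)$, this forces $a/g$ and $c/g$ to be odd. Translation by $u/g$ then preserves the wall, so all points of $\mathbb Ru\cap(\mathbb Z+\frac12)^2$ are brick centers. Since $a+c$ is even, we may change $\sigma$, and then none of them is.

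Put $\ell(x,y)=ay-cx$. Brick centers to the right of $R$ have $\ell<0$, and those to the left of $L$ have $\ell\ge N$. At adjacent centers, $\ell$ differs by at most $\max(2c,|a|+c)\le N$. So the rails share no edge. As the wall is trivalent, they are disjoint.

An arrow from $S_0$, $D_1$ or $D_2$ comes from a brick with an edge on each rail. At the centers of its neighbors across these edges, $\ell$ differs by more than $N$. For targets $S_0,D_2,D_1$ this difference is $2|a|$, $2|a+c|$, $2|a-c|$ respectively. By (3),
$$\text{no arrow goes from }S_0,D_1\text{ or }D_2\text{ to }S_0\text{ or }D_2. \tag{5}$$
If $a\ge0$, no such arrow goes to $D_1$ either.

The rounding rule also gives the following fact, and its symmetric version when $l_d<-b$.

> $(*)$ If $r_{c-1}>a$, then $a<c$, $c\ge2$, $r_{c-1}=a+\frac12$ and $r_c=a-\frac12$. Moreover $r_{c-2}=a-\frac12$, except that $r_{c-2}=a+\frac32$ is possible when $a<0$.

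**Step 2: the arc $J$.**

*Case A.* Choose an integer $k$ with $\max(0,d)<k<\min(c,c+d)$, and let $J=[q_k,p_k]$. Comparing heights shows that no arrow leaves $S_1,S_2$ or $D_0$. If $a\ge0$, Step 1 now proves acyclicity. If $a<0$, then $d\ge1$, and the heights of $E_1$ and $E_4$ differ by at least $2d$. So no arrow leaves $D_1$, and (5) proves acyclicity.

*Case B.* If $r_{c-1}<a$, take $J=[q_c,p_c]$. Lemma 6 applies by (ii) at $p$ and by (i) at $q$. If $l_d>-b$, use the symmetric choice $J=[q_d,p_d]$.

Otherwise $(*)$ holds on both rails. Then $r_{c-1}-l_{c-1}=a+b+1$ is even. Since $a\ge-1$, $b\ge2$, and $[-1,2,2,1]$ is excluded, we get $a+b\ge3$. Let $J$ run left from $p_{c-1}$ to $(a-\frac32,c-1)$, up one edge, and left to $q_c$. Its vertical edge has $x\ge-b+\frac32$, so $J$ meets the rails only at its ends. Lemma 6 applies at each end, using (i) for the adjoining horizontal part and (ii) for the rest.

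*Case C.* Take $p=p_c$ if $r_{c-1}<a$, and $p=p_{c-1}$ otherwise. Take $q=q_d$ if $l_d>-b$, and $q=q_{d+1}$ otherwise. By $(*)$, $p$ is the top of a vertical edge of $R$ and $q$ is the bottom of a vertical edge of $L$. So $m=\kappa(p)-\kappa(q)$ is odd. Since $a<3c$,
$$\kappa(p)\ge a+c-\tfrac32,\qquad\kappa(q)\le d-b+\tfrac32.$$
Hence $m>0$ unless $(a+c-d)+b\le2$. In case C, under (3), this leaves only
$$[1,2,1,2],\quad[0,2,2,2],\quad[2,2,2,4],\quad[1,2,2,3],\quad[2,1,1,3].$$
For the first three we may take $\sigma=+$. Then there are no ties, $p=u-(\frac12,0)$, $q=v+(\frac12,0)$, and $m=1$. The same holds for the fourth when $\sigma=-$. The remaining possibilities are excluded in the statement.

Starting at $p$, let $J$ have the unit steps $(\leftarrow\uparrow)^{y(q)-y(p)}\leftarrow^{m}$. It lies in the parallelogram
$$y(p)\le y\le y(q),\qquad\kappa(q)\le\kappa\le\kappa(p).$$
Before $p$ the rail $R$ is lower than $p$, and after $p$ it has larger $\kappa$. The symmetric statement holds for $L$. So $J$ meets the rails only at its ends. Lemma 6(ii) applies at both ends.

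*Case D.* Here we use different rails. Choose admissible values $r_{c-1}\in\{a-\frac32,a-\frac12\}$ and $l_d\in\{-b+\frac12,-b+\frac32\}$. Let $r_0,\dots,r_{c-1}$ and $l_d,\dots,l_{d+c-1}$ increase in steps of one. Since $a>c$, both full sequences are strictly increasing.

Suppose $(x,y)\in L[v+(k-1)u,v+ku]$ and $(x',y')\in R$, with $y'\ge y-1$. Then $y'\ge kc+1$, so $x'>ka>x$. Thus the rails are disjoint, and no brick has a horizontal edge on each of them. In particular (5) holds.

Let $J$ go one step left from $p_c$, climb to height $d$ by zigzagging between $x=a-\frac52$ and $x=a-\frac32$, and then run left to $q_d$. This is possible because $a-\frac52\ge-b+\frac32\ge l_d$. The arc lies in $[l_d,r_{c-1}]\times[c,d]$, which meets the rails only at $p$ and $q$. Lemma 6 applies at each end, using (ii) for the end edge and (iii) for the others.

**Step 3: no arrow leaves $D_0$ or $D_1$ in cases B–D.** Let $z,z'\in J$. In case B, $z'+2u$ is at least $2c-1\geq3$ higher than $z$. In cases C and D it is at least 2 higher unless $z'$ is lower than $z$. If $z'$ is lower, then
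$$\kappa(z'+2u)-\kappa(z)\ge2a+2c-1\ge3\ \text{ in C},\qquad x(z'+2u)-x(z)\ge2a-1\ge3\ \text{ in D}.$$
Edge midpoints of a brick differ by at most 2 in $\kappa$ and in $x$. So $J$ and $J+2u$ are disjoint, and no arrow leaves $D_0$.

The heights of $E_4$ exceed those of $E_1$ by at least $2d+y(p)-y(q)$. This is at least 2 unless $d=y(p)=1$ and $y(q)=2$, which happens only in the last option of case B with $c=2$. By $(*)$, a brick with edges on both $E_1$ and $E_4$ would then have a bottom edge centered at $(a,3)$ and a top edge centered at $(2a-b,4)$. So $b-a\le1$. As $a<2\le b$, the matrix would be $[1,2,2,1]$, which violates (3).

Together with (5) and Lemma 6, this shows that every arrow descends in (2). ∎

## 5. The remaining maps of signature $(2,2,2,2)$

### 5.1. The families with $(a,c)=(0,1)$

Here $d\in\{0,1\}$. A shear of the basis changes $[0,N,1,0]$ into $[-1,N+1,1,1]$. So consider $[a,b,1,1]$ with $a\in\{0,-1\}$.

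Take admissible values $r_0=a-\epsilon$ and $l_1=-b+\epsilon'$, with $\epsilon,\epsilon'\in\{\frac12,\frac32\}$. Then $r_2=r_0+2a\le r_0$. The rails are disjoint if the odd integer
$$r_2-l_1=b+3a-\epsilon-\epsilon'$$
is positive.

For $a=0$ this fails only when $b=2$ and $\sigma=+$. In that case $\beta$ can be made zero, and we have the quadratic exception. For $a=-1$ choose $\sigma$ so that $\epsilon=\frac12$. Then positivity holds whenever $N\ge4$.

Take $J=[q_1,p_1]$. The arcs $E_0,E_1$ have height 1 and $E_3,E_4$ have height 3, so no arrow leaves a terminal type. In row 1, all bottom edges lie on $E_0\cup E_1$. The arc $E_5$ contributes only the left edge of the first brick. The arc $E_2$ contributes the right edge of the last brick and the top edges over $[r_2,r_1]$. The possible arrows are therefore:

- $D_2\to D_0,S_2$;
- $S_1\to D_1,D_2,S_2$;
- $S_1\to S_0$, only if $r_2<r_0$, that is, $a=-1$;
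- $S_0\to S_1$, only if $J$ is a single edge, which forces $a=0$.

Row 2 gives the same list with the rails exchanged. So the graph is acyclic. This leaves $[0,2,1,0]$ and $[0,3,1,0]$.

### 5.2. Ten explicit frames

For $[1,2,2,3]$ the lattice is $\mathbb Z[\zeta]$, whose units permute the nonzero classes modulo 2 transitively. If $\beta\notin2\Lambda$, we can therefore arrange $\sigma=-$ and apply Proposition 7. If $\beta=0$, we shear the matrix to $[3,2,2,1]$.

The table treats this map, $[2,1,1,3]$, the first five matrices of (4), and $[0,3,1,0]$ with $\sigma=-$. In lines 1, 2 and 6 the sign $\sigma$ is free. In line 3 any $\beta$ can be made zero. In lines 4 and 10, the two values of $\beta$ with the same sign are equivalent.

The columns $r$ and $l$ list $r_0,\dots,r_{c-1}$ and $l_d,\dots,l_{d+c-1}$. The last column lists all bricks inside the frame from left to right, with rows separated by slashes and starting in row $y(p)$. A brick is written as six symbols, one for each position $0,\dots,5$. The symbol is $i$ if the edge lies on $E_i$, and a dot if it is interior.

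| | $M$ | $\sigma$ or $\beta$ | $r$ | $l$ | $p$ | $J$ | bricks |
|---|---|---|---|---|---|---|---|
|1|[1,1,1,1]|+|1/2|−1/2|(1/2,1)|←|`5012.5 / 5.2234`|
|2|[1,2,1,1]|+|1/2|−1/2|(1/2,1)|←|`5012.. / 55..44 ..2234`|
|3|[1,1,1,2]|(0,0)|1/2|1/2|(1/2,1)|←↑|`0012.5 / 5.223. / 55.345`|
|4|[2,1,1,2]|(0,0)|1/2|1/2|(3/2,1)|↑←|`0122.. / 50...5 ..22.. / 5...44 ..2334`|
|5|[2,1,1,2]|−|−1/2|−1/2|(1/2,1)|↑←|`011... .1222. / 50..55 ...2.5 / 5.2334`|
|6|[2,1,1,3]|+|1/2|3/2|(1/2,1)|←↑→↑|`001..0 .112.. / 0....5 ..223. / 5..3.. / 55..45 ..3344`|
|7|[1,2,2,1]|+|1/2, 3/2|−5/2, −3/2|(1/2,1)|←↑←|`00111. / 50.1.5 / 5.12.4 / 4.223. / 44.334`|
|8|[1,2,2,1]|−|−1/2, 1/2|−3/2, −1/2|(1/2,2)|←|`5012.. / 55...4 ..222. / 4..2.4 / 4.2234`|
|9|[3,2,2,1]|+|1/2, 3/2|−1/2, 1/2|(3/2,2)|←|`501..5 .112.. / 5....4 ..22.. / 4...44 ..22.4 / 4.2234`|
|10|[0,3,1,0]|(1,0)|−1/2|−5/2|(−1/2,1)|←←|`450..4 .0122. / 4..233`|

Two nonadjacent symbols in a word give an arrow to the pair of labels at their positions. In lines 1–9 every arrow descends in (2), with three exceptions:

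- Line 3 has $\{3,5\}\to\{0,2\}$, from an odd row. This is its only arrow within $S_1$.
- Line 4 has $\{0,2\}\to\{3,5\}$, from an odd row. This is its only arrow within $S_1$.
- Line 7 has $D_1\to D_2$. There $D_2$ leads only to $D_0$, which has no outgoing arrow.

In line 10 the complete list of arrows is
$$\{0,2\}\to\{0,4\},\{1,4\};\qquad\{0,4\}\to\{3,5\},\{2,5\};\qquad\{2,4\}\to\{0,3\}.$$
So all ten graphs are acyclic.

### 5.3. Three direct constructions

**The matrix $[0,2,1,0]$.** We may take $\beta=0$. Then $A(x,y)=(-2y,x)$ maps $K_0$ into itself.

**The matrix $[0,3,1,0]$ with $\sigma=+$.** We may take $A(x,y)=(-3y,x)$. The lines on which $x$ or $y$ is an odd integer form a graph $K$ with $A(K)\subset K$. Its projection is an arc containing $P\setminus\{\wp(0)\}$.

Put $Q_n=A^{-n}([-1,1]^2)$ and $z_n=A^{-n}(1,-\frac13)$. The $Q_n$ are nested, centrally symmetric rectangles shrinking to 0. The segment $(z_n,z_{n+1}]$ lies in $\operatorname{int}Q_n$ and in one side of $Q_{n+1}$. So $\eta=\{0\}\cup\bigcup_{n\geq0}[z_n,z_{n+1}]$ is an arc that meets $K$ only at $z_0$ and meets $-\eta$ only at 0. Since $A[z_0,z_1]\subset K$, the set $\wp(K\cup\eta)$ is an invariant tree.

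**The matrix $[-1,2,2,1]$ with $\beta\notin2\Lambda$.** Here $\Lambda=\mathbb Z[\zeta]$. Using a unit, we may take $A(z)=\sqrt{-3}\,z+\zeta$. This maps the grid
$$\{\operatorname{Re}z\in\mathbb Z\}\cup\{\operatorname{Im}z\in\sqrt3(\mathbb Z+\tfrac12)\}$$
into itself. The edge midpoints of the grid are the points of $\Lambda$, and its projection is a star with four leaves.

### 5.4. The cubic exception

The only map left is $[-1,2,2,1]$ with $\beta=0$. Since $\sqrt{-3}\equiv1\pmod{2\mathbb Z[\zeta]}$, every point of $P$ is fixed. Each has exactly one other preimage, a critical point of local degree two.

Suppose $T$ is a reduced invariant tree, and let $W$ be its set of non-leaf vertices. A branch point cannot map to a leaf, since local degrees are at most two. So $f(W)\subset W$. By Lemma 2, every edge from a leaf to $w\in W$ contains an interior preimage of $w$.

If $W=\{w\}$, then $w$ is fixed and carries at least three leaves. It has at least four preimages, which is impossible.

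Otherwise $W$ consists of two adjacent vertices $w,w'$. Each is either a point of $P$ carrying one leaf or a point outside $P$ carrying two leaves. In both cases it has at most one preimage in $[w,w']$. So $f$ permutes $W$ and maps $(w,w')$ into itself. This open edge contains no critical value, so $[w,w']$ maps homeomorphically onto itself, contradicting Lemma 2.

This proves the theorem in signature $(2,2,2,2)$.

## 6. The other signatures

### 6.1. Signature $(2,4,4)$

Take $\Gamma=\{i^kz+2\mathbb Z[i]\}$ and $\beta\in\{0,1+i\}$. Up to units and complex conjugation, $\alpha=a+bi$ with $a\ge b\ge0$.

If $a=b$, conjugation by a translation makes $\beta=0$. The union of the horizontal, vertical and diagonal lines through $2\mathbb Z[i]$ is then forward invariant, and it projects to an arc containing $P$.

If $a>b$, use the unit square tiling. The group $\Gamma'=\{i^kz+(1+i)\mathbb Z[i]\}\supset\Gamma$ acts simply transitively on edges, and $A\Gamma'A^{-1}\subset\Gamma'$. Let $\eta$ be the path from 0 with steps $(\to\uparrow)^b\to^{a-b}$. Define $\phi$ equivariantly for $\Gamma'$ by $\phi[0,1]=\beta+\eta$. Translation by $\beta$ lies in $\Gamma'$, so we may ignore it in what follows.

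Both $\eta$ and $\alpha-\eta$ lie in the sector $0\le y\le x$. Hence adjacent sides of $\phi(\partial t_0)$ meet only at their common endpoint. Up to rotation, the pairs of opposite sides are $\eta$ and $(1\pm i)\alpha-\eta$. If $a-b\ge2$, their heights differ by at least 2. If $a=b+1\ge3$, their values of $x-y$ differ by at least 4. In either case no square meets both, and Lemmas 3 and 4 apply.

For $\alpha=2+i$, the curve $\phi(\partial t_0)$ bounds a cross of five squares. The path $\phi^2[0,1]$ is $\to\uparrow\to\uparrow\leftarrow\uparrow\to\uparrow\to$, and it lies in $\{y=0\}\cup\{x\ge1\}$. The opposite side is its translate by $-4+3i$, which lies in $\{x\le-1,\ y\ge3\}$. No square meets both. By fourfold symmetry, the substitution separates with $n=2$.

### 6.2. Signature $(2,3,6)$

Take $\Gamma=\{\zeta^kz+\sqrt{-3}\,\mathbb Z[\zeta]\}$ and $A(z)=\alpha z$, with $\alpha=a+b\zeta$ and $a\ge b\ge0$.

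**The case $a\ge2$.** Use the triangular tiling with vertex set $\mathbb Z[\zeta]$. Let $\eta$ be the path from 0 to $\alpha$ with the following successive straight displacements:
$$\begin{array}{ll}
\frac a2,\ b\zeta,\ \frac a2&(a\text{ even}),\\[2pt]
\frac{a-1}2,\ \frac b2\zeta,\ 1,\ \frac b2\zeta,\ \frac{a-1}2&(a\text{ odd},\ b\text{ even}),\\[2pt]
\frac{a+1}2,\ \frac{b-1}2\zeta,\ \zeta-1,\ \frac{b-1}2\zeta,\ \frac{a+1}2&(a,b\text{ odd}).
\end{array}$$
This arc is centrally symmetric. So $\phi[0,1]=\eta$ extends equivariantly for all orientation-preserving symmetries of the tiling.

The set $\eta\setminus\{0\}$ lies in the sector $0\le\arg z<\pi/3$, so $\eta\cap\zeta\eta=\{0\}$. The $\zeta$-coordinate is at most $b$ on $\eta$, and equals $a+b\geq b+2$ at the opposite vertex $\zeta\alpha$. By threefold symmetry, $\phi$ embeds $\partial t_0$, and no triangle meets both a side and the opposite vertex. Lemmas 3 and 4 apply.

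**The case $\alpha=1+\zeta$.** Use the tiling by the $\Gamma$-images of the rhombus $t_0=(0,1,1+\zeta,\zeta)$. The group $\Gamma$ acts simply transitively on edges, and its index-two subgroup of signature $(3,3,3)$ acts simply transitively on rhombi.

Put $\phi[0,1]=[0,1]\cup[1,1+\zeta]$. Then $\phi(\partial t_0)$ is the simple polygon
$$0,\ 1,\ 1+\zeta,\ 2\zeta,\ 3\zeta,\ 3\zeta-1,\ 2\zeta-1,\ \zeta,$$
which encloses three rhombi. Consider four kinds of pairs of cells of $t_0$, transported to the other rhombi by $\Gamma$:

- I: the two slanted sides.
- II: the two horizontal sides.
- III: a slanted side and the acute vertex not on it.
- IV: the two acute vertices.

Any two disjoint cells lie in a pair I or II. The middle rhombus meets the image of I in a pair II, and the end rhombi meet it in pairs III. A rhombus meeting both members of the image of II or III does so in a pair IV. No rhombus meets both members of the image of IV. So the substitution separates with $n=3$.

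Apply Lemma 4 to the subgroup. Since $h|_G$ commutes with all of $\Gamma$, we obtain a forward invariant arc $I=\wp(h[0,1])$ from $w_6$ to $w_3$, where $w_k$ is the cone point of order $k$. If $w_2\in I$, we are done.

Otherwise we attach an arc to $w_2$. By construction, $I=I_1\cup I_2$, where $I_1=[w_6,o]$ and $I_2=[o,w_3]$ each map homeomorphically onto $I$. Here $f(o)=w_3$ with local degree three, and $f(w_3)=w_6$ with local degree two. So the third lift $I_3$ of $I$ also joins $o$ to $w_3$. The curve $I_2\cup I_3$ bounds a disk $U_1$ that maps conformally onto $U=\widehat{\mathbb C}\setminus I\supsetneq U_1$. Let $\psi:U\to U_1$ be the inverse. It fixes $w_2$, because noncritical preimages of points of $P$ lie in $P$.

Let $o'$ be the preimage of $o$ on $I_3$, and put $\eta=(o,o']\subset I_3$. The arc $\eta$ leaves $I$ on the side where $U_1$ lies. Since $f$ reverses the direction of $I_2$, the map $\psi$ sends that side of $I$ to $I_3$. Hence $\psi(\eta)$ starts at $o'$, and it has compact closure in $U$.

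The arcs $\psi^n(\eta)$ therefore join end to end. They lie in the disjoint sets $\psi^n(U)\setminus\psi^{n+1}(U)$, and they converge to $w_2$ by the Schwarz lemma. Together with $I$ and $w_2$ they form an invariant tree.

### 6.3. Signature $(3,3,3)$, with $N\ne4$

Use the regular hexagonal tiling with unit edges, whose alternate vertices are the rotation centers of $\Gamma$. The map $A$ sends rotation centers to rotation centers, and the other vertices to vertices or tile centers. Call a chord *long* if its edges are opposite, and *short* otherwise. We show that all arrows go from short chords to long chords. Since $N$ is a norm from $\mathbb Z[\zeta]$, either $N=3$ or $N\ge7$.

If $N=3$, let $\phi(e)$ be the two-edge path joining the ends of $A(e)$. Then $\phi(\partial t_0)$ bounds three hexagons around a vertex. Each has four consecutive boundary edges, lying on sides $i,i+1,i+1,i+2$. The claim follows.

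Let $N\ge7$, and let $\Delta$ be the dual triangulation, whose edges have length $\sqrt3$. Orient each edge $e$ away from its rotation center. The segment $A(e)$ starts at the center of a triangle, so it contains no edge of $\Delta$. Let it pass just to the left of each vertex of $\Delta$ in its interior. The triangles it crosses define an arc in $G$.

If $A(e)$ ends at a vertex of $G$, let $\phi(e)$ be this arc. Otherwise three segments end at a tile center, and their arcs end at alternate vertices of that tile. Prolong two of them, by two edges each along the tile, to the end of the third. Make these choices equivariantly.

Disjoint edges give disjoint arcs, because their segments are at distance at least $\sqrt N>\sqrt3$. Adjacent edges give segments meeting at a point $w$ at an angle of $120^\circ$. A triangle not containing $w$ subtends less than $120^\circ$ at $w$, except for the three neighbors of a triangle centered at $w$. These subtend exactly $120^\circ$, and our convention lets only one segment enter each. So $\phi$ embeds $\partial t_0$ and extends to a substitution $\Phi$.

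For any tile $t$, the curve $\phi(\partial t)$ is homotopic to $A(\partial t)$ without crossing the vertices of $\Delta$ outside $A(t)$. So every tile in $\Phi(t)$ has its center in $A(t)$. An arrow therefore gives tile centers $m'\in A(t')$ and $m''\in A(t'')$, where $t',t''$ are the neighbors of $t_0$ across the source chord. The distance $|m'-m''|$ is 3 for a short target and $2\sqrt3$ for a long one.

For a long source, $|m'-m''|\ge\sqrt{3N}>2\sqrt3$, which is impossible. For a short source, $A(t')$ and $A(t'')$ are joined by an edge of $A(G)$. They lie in sectors of half-angle $60^\circ$ pointing away from its ends. One of these ends is a vertex of $G$, so it is at distance at least 1 from every tile center. Projecting onto the edge gives $|m'-m''|\ge\sqrt N+\frac12>3$. So the target is long.

### 6.4. Signature $(3,3,3)$, with $N=4$

The lift $z\mapsto-2z$ gives $f_0$, with $P=\{0,1,\infty\}$; note that
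$$f_0(z)-1=\frac{(z-1)(z+1)^3}{(1-2z)^3}.$$
The maps of degree four are $\mu\circ f_0$, where $\mu$ is a Möbius map permuting $P$. Each such $\mu$ commutes with $f_0$. So there are three cases: the identity, a transposition, and a 3-cycle.

Write $P=\{p_1,p_2,p_3\}$. A tripod with leaves $P$ is determined up to isotopy relative to $P$ by the cyclic order of its legs. Suppose $Y'\subset f^{-1}(Y)$ is such a tripod with the same cyclic order as $Y$. Lifting the isotopy from $Y$ to $Y'$ and composing with $A$ gives a substitution of the hexagonal tiling with skeleton $\wp^{-1}(Y)$. Its chord graph can be read from the faces of $f^{-1}(Y)$. We label the sides of the tile by $i^+$ and $i^-$, the left and right banks of the leg directed toward $p_i$.

Let $Y$ have counterclockwise order $(1,2,3)$. The plane graph $Z=f_0^{-1}(Y)$ consists of:

- a counterclockwise hexagon $x_1y_3x_2y_1x_3y_2$;
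- a vertex $o$ inside it, joined to each $y_i$;
- three pendant edges $x_ip_i$, also inside it.

Here $p_i$ and $y_i$ map to $p_i$, while $o$ and the $x_i$ map to the center of $Y$. To see this, view the sphere as a doubled equilateral triangle and cut each face into four. The $y_i$ are the side midpoints, $o$ lies in the middle front triangle, and the $x_i$ lie in the back corner triangles.

Up to symmetries of $Z$, there are three kinds of tripods in $Z$ with leaves $P$. For $\mu\circ f_0$, the permutation $\mu$ must be applied to the targets of the arrows below.

**(a) Center $o$.** The legs are $oy_3x_1p_1$, $oy_1x_2p_2$, $oy_2x_3p_3$, and the order is $(1,2,3)$. The face containing $p_1$ gives $\{3^+,1^+\}\to\{1^+,2^+\}$. For $f_0$, this arrow and its rotations form a cycle.

**(b) Center $y_1$.** The legs are $y_1oy_3x_1p_1$, $y_1x_2p_2$, $y_1x_3p_3$, and the order is $(1,2,3)$. The complete list of arrows is
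$$\{1^+,2^+\}\to\{1^-,3^-\},\ \{1^-,2^+\},\ \{2^+,3^+\};$$
$$\{1^-,3^-\}\to\{1^+,3^-\};\qquad\{1^+,3^-\}\to\{1^+,3^-\}.$$
The last arrow comes from the outer face and is a loop for $f_0$. After applying $\mu:i\mapsto i+1$, no target is a source. So the 3-cycle case has an invariant tree.

**(c) Center $x_1$.** The leg through $y_3$ must end at $p_2$, since otherwise two legs would pass through $o$. So the order is $(2,1,3)$, which is that of $\mu(Y)$ for $\mu=(1\,2)$. Take the legs $x_1p_1$, $x_1y_3x_2p_2$, $x_1y_2x_3p_3$. Only the face containing $p_1$ gives arrows. After applying $\mu$, they are
$$\{1^+,2^+\}\to\{2^+,3^+\},\qquad\{1^-,3^-\}\to\{1^-,2^-\},\qquad\{2^+,3^-\}\to\{1^-,3^+\}.$$
No target is a source. So the transposition case has an invariant tree.

Finally, suppose $f_0$ has a reduced invariant tree. If it is an arc, Lemma 2 gives its middle vertex three preimages, whereas each point of $P$ has only two. So it is a tripod $Y\subset f_0^{-1}(Y)$, necessarily of kind (a) or (b). Then $A$ is itself a substitution whose chord graph has a cycle. But $A$ separates, because it expands distances and the tiles have bounded diameter. This contradicts Lemma 5 and completes the proof of the theorem. ∎

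## 7. Proof of the corollary

Only the four exceptions need attention. For the quadratic maps, [CFP2, §4] gives a rule with two tile types. For the cubic map, the horizontal and vertical lines through $\mathbb Z[\zeta]$ form a $\Gamma$-invariant rectangular grid. Multiplication by $\sqrt{-3}$ maps this grid into itself and maps vertices to vertices, so the grid projects to a subdivision complex. For $f_0$, the circle $\mathbb R\cup\{\infty\}$ is forward invariant and contains $P$. ∎
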